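\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\cal N}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\ic}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\quad}

\title{Scale-invariant $\cN{=}\,8$ particles in the half-plane\\
and their constants of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the scale-invariant mechanical systems built on the inhomogeneous
(2,8,6) multiplet. They form a one-parameter family, which contains the
half-plane particle of Lechtenfeld and Toppan. None of them is conformal, and
on a positive-definite special K\"ahler target of any dimension conformal
symmetry forces the potential to vanish. For an arbitrary prepotential, we show
that a second constant of motion, polynomial of any degree in the momenta,
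requires an associated superpotential to have at most two critical values.
This proves non-integrability for all confined members of the family. For the
original particle we exclude a second constant on each single energy level and
find an infinite sequence of instability windows.
\end{abstract}

\section{Introduction and summary}

The (2,8,6) multiplet of $\cN{=}\,8$ mechanics describes a particle on a special
K\"ahler surface, whose metric comes from a holomorphic prepotential~\cite{BKN}.
A potential is generated by Fayet-Iliopoulos terms and by a constant shift~$c$
in the transformation of the fermions~\cite{BKNS}.
Lechtenfeld and Toppan~\cite{LT} combined this shift with scale invariance.
They obtained the single prepotential $z\ln z$ and a particle confined to a
half-plane, which they described as superconformal and, without proof, as
non-integrable. Khodaee and Toppan~\cite{KT} later observed that its scaling
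dimension does not fit any finite superconformal algebra.
Krivonos, Nersessian and Shmavonyan~\cite{KNS} found three integrable members
in another family of (2,8,6) models. We know of no proof of non-integrability
for any model of this type.

Here, we first complete the construction of~\cite{LT}. Uniqueness there rests
on the dilatation acting on~$z$ by a real factor. If it may also rotate~$z$,
there is exactly one more parameter, $\omega$, which multiplies the mass of the
particle by $\exp(-2\omega\arctan\frac yx)$ (Theorem~1). Scale invariance never
extends even to bosonic conformal invariance, and adding further (2,8,6)
multiplets cannot repair this (Theorem~2).

We then turn to the constants of motion of the bosonic sector. Supersymmetry
makes the lowest energy level equivalent to free motion in the plane of a
holomorphic superpotential. From this we derive an obstruction that holds for
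every prepotential, every degree in the momenta and arbitrary local
coefficients (Theorem~3). It excludes a second constant for all confined
members of the new family, decides the question for polynomial prepotentials
with a vacuum, and removes all but countably many candidates from the family
of~\cite{KNS}. For the particle of~\cite{LT} we obtain a stronger statement,
valid on each energy level separately (Theorem~4), and we analyze the stability
of its radial orbit (Theorem~5).

We borrow two classical tools: the holomorphy of the leading coefficient of a
polynomial integral, as used by Kolokoltsov~\cite{Kol}, and the monodromy
method of Ziglin~\cite{Zig} (see also~\cite{MR}).

Some questions remain open. We do not prove positive entropy, nor do we exclude
real-analytic constants that are neither polynomial in the momenta nor
meromorphic on the complexified level. For $\omega\ne0$ our non-integrability
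proof needs a Fayet-Iliopoulos term.

\section{Scale-invariant actions for a (2,8,6) particle}

The multiplet consists of a complex boson~$z$, complex fermions $\chi,\chi_i$
and auxiliary fields $h_i=g_i+\ic f_i$, with $i=1,2,3$. For every holomorphic
$H(z)$, the following Lagrangian is $\cN{=}\,8$ invariant~\cite{LT}:
\begin{align}
\cL=2\,\re\bigl\{&H_{zz}\bigl(\dot z\dot{\bar z}+\bar h_ih_i+c\,h_3
+\tfrac12\dot{\bar\chi}\chi-\tfrac12\bar\chi\dot\chi
+\tfrac12\dot{\bar\chi}_i\chi_i-\tfrac12\bar\chi_i\dot\chi_i\bigr)\nonumber\\
+\,&H_{zzz}\bigl(\chi\chi_ih_i+\tfrac12\epsilon_{ijk}\chi_i\chi_jh_k+c\,\chi\chi_3\bigr)
+\tfrac16H_{zzzz}\,\epsilon_{ijk}\chi\chi_i\chi_j\chi_k\bigr\}\ .\label{full}
\end{align}
One may add the Fayet-Iliopoulos terms $q_ig_i+r_if_i$. We take $c\ge0$ and write
\[
\tau=2H_{zz}\ ,\quad s=q+\ic r=q_3+\ic r_3\ ,\quad
\mu=\sqrt{q_iq_i+r_ir_i}\ ,\quad \nu=\sqrt{\mu^2-r^2}\ .
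\]
Dropping the fermions and eliminating $h_i$ leaves, on the domain $\re\tau>0$,
\begin{equation}\label{bos}
\cL_{\rm bos}=\re\tau\,|\dot z|^2-V\ ,\qquad
V=\frac{c^2|\tau|^2+2c\,\re(s\tau)+\mu^2}{4\,\re\tau}\ .
\end{equation}
We denote the metric $\re\tau\,|\diff z|^2$ by $g$ and introduce the dual
coordinate $\eta=\int\tau\,\diff z$.

As in~\cite{LT}, scale invariance is imposed at $\mu=0$. It means that some
vector field $\xi$ on the target satisfies
\begin{equation}\label{dil}
{\sf L}_\xi\,g=g\qquad\text{and}\qquad \xi V=-V\ .
\end{equation}

\head{Theorem 1}{\it Let $c>0$ and $\mu=0$. Near a generic point, and up to a
change of coordinates and a rescaling of~$c$, the scale-invariant
systems~\eqref{bos} are exactly
\begin{equation}\label{family}
\cL_\omega=e^{-2\omega\theta}\,\frac{x\,(\dot x^2+\dot y^2)}{4(x^2+y^2)}
-\frac{c^2}{16x}\ ,\qquad \theta=\arctan\frac yx\ ,\quad x>0\ ,\quad
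\omega\in\mathbb R\ .
\end{equation}
Different values of $|\omega|$ are inequivalent. Each system is the bosonic
part of the action~\eqref{full} with
\begin{equation}\label{prep}
H_{zz}=\tfrac12\bigl(4(1+\ic\omega)z\bigr)^{-1/(1+\ic\omega)}\ ,
\end{equation}
and this action is invariant off shell under}
\begin{equation}\label{spiral}
t\to\lambda t\ ,\quad z\to\lambda^{1+\ic\omega}z\ ,\quad
(\chi,\chi_i)\to\lambda^{(1+\ic\omega)/2}(\chi,\chi_i)\ ,\quad h_i\to h_i\ .
\end{equation}

\head{Proof} From \eqref{bos},
\[
g=\re(1/\tau)\,|\diff\eta|^2\ ,\qquad V=\frac{c^2}{4\,\re(1/\tau)}\ ,\qquad
4Vg=c^2|\diff\eta|^2\ .
\]
By \eqref{dil}, $\xi$ preserves $Vg$. It is thus a Euclidean Killing field, with
holomorphic part $(\eta_0+\ic\omega\eta)\partial_\eta$ for some real~$\omega$.
Where $\xi\ne0$, choose $w=u+\ic\theta$ such that this part is~$\partial_w$.
Then $\diff\eta/\diff w=Ce^{\ic\omega w}$ with a constant~$C$.

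The condition $\xi V=-V$ says that the holomorphic function
$\partial_w(1/\tau)-1/\tau$ has zero real part. Hence $1/\tau$ is a multiple of
$e^w$ plus an imaginary constant. The multiple is nonzero because $\re\tau>0$,
and the constant drops out of $g$ and~$V$. Shifting $w$ and rescaling~$c$, we
may therefore compute $g$ and $V$ from
\begin{equation}\label{param}
\tau=e^{-w}\ ,\qquad \eta'=\tfrac14e^{\ic\omega w}\ ,\qquad
z'=\tfrac14e^{(1+\ic\omega)w}\ ,
\end{equation}
where a prime denotes $\partial_w$. This is \eqref{prep}, and $x+\ic y=\frac14e^w$
gives \eqref{family}.

Conversely, \eqref{spiral} multiplies $\partial_z^kH_{zz}$ by
$\lambda^{-1-k(1+\ic\omega)}$. Every term in \eqref{full} then acquires the
factor $\lambda^{-1}$, which cancels against~$\diff t$.

Finally, the Gauss curvature of $g$ is $8e^{-u+2\omega\theta}/\cos^3\theta$,
which is functionally independent of $V\propto e^{-u}/\cos\theta$. So no Killing
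field preserves~$V$, and $\xi$ is unique. Its angular velocity $|\omega|$ in the
flat metric $Vg$ is therefore an invariant. \hfill$\square$

\medskip
The model of~\cite{LT} is the case $\omega=0$. Switching on the
Fayet-Iliopoulos terms in \eqref{param} gives the same potential for all~$\omega$,
\begin{equation}\label{pot}
V=\frac{\mu^2(x^2+y^2)+\frac12c\,(qx+ry)+\frac1{16}c^2}{x}\ .
\end{equation}
If $c\nu\ne0$, the numerator is positive on the line $x=0$, so the regions
$\{x>0,\ V\le E\}$ are compact discs. For every $\omega$, the motion is then
bounded and stays away from the boundary.

To discuss conformal symmetry, we admit any number of multiplets. The metric is
$\re\tau_{IJ}\,\diff z^I\diff\bar z^J$ with $\tau_{IJ}=2H_{IJ}$. In the bosonic
Lagrangian the auxiliary fields couple only to $\tau_{IJ}$ and to constants, so
$V$ depends on the position only through~$\tau_{IJ}$. Conformal invariance has
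its usual meaning~\cite{MS}: \eqref{dil} holds, and $\xi$ is a gradient.

\head{Theorem 2}{\it If $\re\tau_{IJ}$ is positive definite and the system is
conformally invariant, then $V=0$. For a single multiplet, $\tau$ is moreover
constant.}

\head{Proof} A gradient with ${\sf L}_\xi g=g$ obeys
$\nabla_a\xi^b=\frac12\delta_a^b$. Differentiating once more gives
$R(\cdot,\cdot)\xi=0$, hence ${\rm Ric}(\xi,\xi)=0$. On the other hand,
\[
R_{I\bar J}=-\partial_I\partial_{\bar J}\ln\det(\tau+\bar\tau)
={\rm tr}\bigl[(\tau+\bar\tau)^{-1}\partial_I\tau\,
(\tau+\bar\tau)^{-1}\overline{\partial_J\tau}\,\bigr]\ .
\]
Thus $R_{I\bar J}\xi^I\bar\xi^J$ is the squared norm of the symmetric matrix
$(\tau+\bar\tau)^{-1/2}(\xi^I\partial_I\tau)(\tau+\bar\tau)^{-1/2}$.
It follows that $\tau$ is constant along~$\xi$, as is familiar from conical
special geometry~\cite{CM}. Then $\xi V=0$, and \eqref{dil} yields $V=0$.
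For one multiplet, $\xi$ must vanish wherever $\partial_z\tau\ne0$, and
$\nabla\xi\ne0$ forbids this on an open set. \hfill$\square$

\section{Constants of motion of a (2,8,6) particle}

We now allow an arbitrary prepotential, with $(c,\mu)\ne(0,0)$. Let $z(w)$ and
$\eta(w)$ be holomorphic on a simply connected domain $\Sigma\subset\C$.
We assume that $z'$ and $\eta'$ have no common zero and that $\tau=\eta'/z'$ is
not constant. The domain may extend far beyond the physical region, where
$\Phi=\re(\eta'\overline{z'})$ is positive. For \eqref{param} we take $\Sigma=\C$.

With $p$ conjugate to $w$, the Hamiltonian is $\cH=p\bar p/\Phi+V$. Up to a
change of time, the motion at energy $E$ is the flow of
$G_E=\Phi\,(\cH-E)=p\bar p+\Lambda_E$ on the level $G_E=0$, where
\begin{equation}\label{Lambda}
4\Lambda_E=c^2|\eta'|^2+2\,\re\bigl((cs-2E)\,\eta'\overline{z'}\bigr)+\mu^2|z'|^2\ .
\end{equation}
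This is a Hermitian form in $(\eta',z')$. It is nondegenerate except at the
energies $E_\pm=\frac12c\,(q\pm\nu)$, where
\begin{equation}\label{W}
\Lambda_{E_\pm}=|W_\pm'|^2\ ,\qquad 2W_\pm=c\,\eta-(\pm\nu+\ic r)\,z\ .
\end{equation}
In particular, $V\ge E_+$ in the physical region, with equality at the critical
points of the superpotential~$W_+$.

An {\it integral\/} will be a real polynomial $F$ in the momenta with
$\{F,\cH\}=0$. Its coefficients need only be smooth on some connected open part
of the physical region. It is {\it trivial\/} if it is a polynomial in~$\cH$.
For an {\it integral at energy~$E$\/} we only ask that $\{F,G_E\}$ vanish
modulo~$G_E$, on an open set where $\Lambda_E\ne0$. Modulo $G_E$, every $F$ has a
unique normal form
\begin{equation}\label{nf}
F=A_0+\sum_{k=1}^n\bigl(A_k\,p^k+B_k\,\bar p^{\,k}\bigr)\ .
\end{equation}
We first show that locality gives no extra freedom.

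\head{Lemma}{\it For real $E\ne E_\pm$, the coefficients $A_k,B_k$ of an integral
at energy $E$ extend to holomorphic functions of the independent variables
$(w,\bar w)\in\Sigma\times\overline\Sigma$.}

\head{Proof} Write $\Lambda=\Lambda_E$, and let $\cal Z$ be its zero set in
$\Sigma\times\overline\Sigma$. The even and odd parts of $F$ are conserved
separately. Inserting powers of $-p\bar p/\Lambda$ makes them homogeneous in the
momenta, and they become Killing tensors of $\Lambda\,\diff w\,\diff\bar w$.
Killing tensors of a given rank are the parallel sections of a linear connection
built from the metric, its inverse and finitely many derivatives
\cite[Section~3]{KM}. Here that connection is holomorphic off~$\cal Z$. So the
coefficients are analytic and can be continued along every path avoiding~$\cal Z$.

The curve $\cal Z$ contains no line $w={\rm const}$ or $\bar w={\rm const}$.
Otherwise the nondegeneracy of \eqref{Lambda} would give a linear relation
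between $z'$ and~$\eta'$. Outside a discrete set, $\cal Z$ is therefore smooth and
transverse to both coordinate directions. Over such a point of $\cal Z$, pick a
point of the complex level $G_E=0$ with $p\ne0$ and $\bar p=0$. Nearby,
$(w,\bar w,p)$ are coordinates on the level. The flow has $\dot w=\bar p=0$ and
$\dot{\bar w}=p\ne0$ there, so it crosses the preimage of $\cal Z$ transversally.

Choose a complex flow box in which this preimage is the slice of time zero.
Any branch of $F$ can be continued throughout the complement of that slice and is
independent of time. It is thus single-valued and extends holomorphically across
the slice. A small loop in time projects to a loop around~$\cal Z$, and on the level
\[
F=\sum_{k=0}^nA_k\,p^k+\sum_{k=1}^n(-\Lambda)^kB_k\,p^{-k}\ .
\]
The coefficients of this Laurent polynomial are determined by its values at
$2n+1$ fixed values of~$p$. Hence they have no monodromy around~$\cal Z$, and the
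$A_k$ extend across it. Exchanging $p$ and $\bar p$ does the same for the~$B_k$.

The complement of a discrete set in $\Sigma\times\overline\Sigma$ is simply
connected, so the continuation is single-valued. Hartogs' theorem removes the
discrete set. \hfill$\square$

\head{Theorem 3}{\it Suppose that there is a nontrivial integral, and let $W$ be
$W_+$ or~$W_-$. For each critical value $v$ of $W$ on~$\Sigma$, let $k_v$ be the
order of any zero of $W'$ at which $W=v$. Then
\begin{equation}\label{bound}
\sum_v\frac{k_v}{k_v+1}\ \le\ 1\ .
\end{equation}
So $W$ has at most two critical values, and if it has two, all its critical
points are simple.}

\head{Proof} Let $E_*$ be the energy belonging to~$W$. The coefficients in the
normal form \eqref{nf} of an integral $F$ are polynomials in~$E$. For $E<E_-$ we
have $\Lambda_E>0$ in the physical region, and the Lemma applies. By interpolation
in~$E$, the coefficients are holomorphic on $\Sigma\times\overline\Sigma$ for
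all~$E$.

Expand the normal form as $\sum_j(E-E_*)^jF_j$. If all $F_j$ are constants, $F$ is
trivial. Otherwise let $F_j$ be the first nonconstant one. Subtracting the earlier
terms, dividing by $(E-E_*)^j$ and letting $E\to E_*$ shows that $F_j$ is conserved
at energy~$E_*$. It must depend on the momenta, since a conserved function of the
position is constant. Being real, it has a normal form \eqref{nf} with $n\ge1$ and
$A_n\not\equiv0$.

Away from the zeros of $W'$, use the coordinates $X=W$ and $Y=\overline W$ and the
momentum $P=p/W'$. By \eqref{W}, the level is $P\bar P=-1$ and the motion is free.
There $F_j=\sum_{|k|\le n}C_kP^k$ with $C_n=A_nW'^{\,n}$, and conservation reads
\[
\partial_YC_{k-1}=\partial_XC_{k+1}\qquad\text{for all }k\ .
\]
It follows that $\partial_YC_n=0$ and
$\partial_X^{n+1}C_n=\partial_Y^{n+1}C_{-n-2}=0$. Hence
\begin{equation}\label{key}
A_n(w)\,W'(w)^n=\Pi\bigl(W(w)\bigr)
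\end{equation}
for a nonzero polynomial $\Pi$ of degree at most~$n$. Both sides are holomorphic,
so \eqref{key} holds on all of~$\Sigma$.

At a zero of $W'$ of order $k_v$, the function $W-v$ vanishes to order $k_v+1$.
By \eqref{key}, $v$ is a root of $\Pi$ of multiplicity at least $nk_v/(k_v+1)$.
Summing over $v$ gives \eqref{bound}. \hfill$\square$

\medskip
Let us apply this to three classes of models.

\head{The scale-invariant family} For $c,\mu>0$, \eqref{param} gives
$8W_+'=e^{\ic\omega w}\bigl(c-(\nu+\ic r)e^w\bigr)$. The zeros are
$w_k=w_0+2\pi\ic k$ with $k\in\mathbb Z$. Up to a common additive constant,
\[
8W_+(w_k)=\frac{c\,e^{\ic\omega w_0}}{\ic\omega(1+\ic\omega)}\,e^{-2\pi\omega k}
\quad(\omega\ne0)\ ,\qquad 8W_+(w_k)=c\,w_k\quad(\omega=0)\ .
\]
These values are all different. Hence {\it for every $\omega$ and all $c,\mu>0$,
every integral is trivial}.

\head{Polynomial prepotentials} {\it For $c\nu\ne0$, a polynomial prepotential
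admits a nontrivial integral if and only if its degree is at most four.}

Let $\tau$ have degree $N\ge3$, and put $w=z$. If there is a nontrivial integral,
\eqref{bound} implies for both $W=W_\pm$ that
\[
(N+1)^2\,(W-v_1)(W-v_2)=\bigl((z-z_0)^2-\delta\bigr)W'^{\,2}
\]
with suitable constants. Indeed, for two critical values $W'^{\,2}$ divides the
left-hand side. For one critical value, $W-v_1$ is a power of $z-z_0$, and we take
$v_2=v_1$ and $\delta=0$. Differentiating, cancelling $W'$ and differentiating again,
we find for $f=W'$
\[
\bigl((z-z_0)^2-\delta\bigr)f''+3(z-z_0)f'=N(N+2)f\ .
\]
The polynomial solution of degree $N$ is unique up to a factor, and it begins with
$(z-z_0)^N-\frac14(N-1)\delta\,(z-z_0)^{N-2}$. So $f$ is determined by its three
leading coefficients. These agree for $W_+'$ and $W_-'$, whereas
$W_+'-W_-'=-\nu\ne0$, a contradiction.

For $N=2$, a shift of $z$ gives
$\Lambda_E=\alpha|z|^4+\re(\beta z^2)+\gamma$, with coefficients affine in~$E$.
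This is the classical Garnier system. Using $\dot z=\bar p$ and
$\dot p=-2\alpha z\bar z^2-\beta z$, one checks the conservation of
\begin{equation}\label{garnier}
I=\alpha\,(zp-\bar z\bar p)^2+2\bar\beta p^2+2\beta\bar p^2
+4\alpha|z|^2\re(\beta z^2)+4|\beta|^2|z|^2\ .
\end{equation}
Replacing $E$ by $\cH$ turns $I$ into a nontrivial integral. For $N\le1$, the
function $G_E$ separates in Cartesian coordinates, and the same replacement applies.

\head{The family of \cite{KNS}} In suitable units, these Hamiltonians are
\[
\cH=\frac{p\bar p+|a\zeta^m+\bar a|^2}{1-|\zeta|^{2m}}\ ,\qquad a\ne0\ ,\quad
m\in\mathbb R\setminus\{0\}\ .
\]
They correspond to $\diff z=(1-\zeta^m)\diff\zeta$,
$\diff\eta=(1+\zeta^m)\diff\zeta$ and $\zeta=e^w$, with
$\diff W=(a\zeta^m+\bar a)\diff\zeta$. The critical points lie at
$\zeta_k=\zeta_0e^{2\pi\ic k/m}$. The critical values are
$\frac m{m+1}\bar a\zeta_k$ for $m\ne-1$, and there are infinitely many for $m=-1$.
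So {\it a nontrivial integral requires $2/m\in\mathbb Z$ and $m\ne-1$}.
This is satisfied by the integrable cases $m=1,-\frac12,-2$ of~\cite{KNS}.
The case $m=2$ is integrable as well, by \eqref{garnier}. It has two critical
values, so the bound \eqref{bound} is attained.

\medskip
Theorem~3 leaves room for constants that exist at one energy only, and it says
nothing about \eqref{family} when $\mu=0$. For the particle of~\cite{LT} we can
close both gaps. At $\omega=0$, define
\[
b\,e^{\ic\theta_0}=2E-cs\ ,\qquad \vartheta=\theta-\theta_0\ .
\]
For $E>E_+$ we have $b>c\mu$ and may take $|\theta_0|<\frac\pi2$. After a constant
rescaling of time and momenta, the level $G_E=0$ becomes
\begin{equation}\label{level}
\tfrac12\bigl(p_u^2+p_\vartheta^2\bigr)+\tfrac12\bigl(c^2+\mu^2e^{2u}\bigr)
-b\,e^u\cos\vartheta=0\ .
\end{equation}
Although \eqref{pot} is not even in $y$ for $cr\ne0$, each level has the reflection
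symmetry $\vartheta\to-\vartheta$, about an axis that depends on the energy.
The axis carries a radial orbit.

\head{Theorem 4}{\it Let $\omega=0$, $(c,\mu)\ne(0,0)$ and $E>E_+$. Every conserved
meromorphic function on the complex level \eqref{level} is constant. Every integral
at energy~$E$ is constant modulo~$G_E$.}

\head{Proof} By the Lemma, the second claim follows from the first. Consider the
complexified radial orbit
\[
\Gamma:\quad \vartheta=p_\vartheta=0\ ,\qquad p_u^2=2be^u-c^2-\mu^2e^{2u}\ .
\]
It is a smooth connected curve without equilibria, and $(\vartheta,p_\vartheta)$
are normal coordinates to it inside the level. Transverse variations
$\psi=\delta\vartheta$ obey $\ddot\psi+be^u\psi=0$.

Suppose that a nonconstant meromorphic function is conserved. Following
Ziglin~\cite{Zig}, write it locally as a quotient of holomorphic functions and keep
their lowest homogeneous parts in $(\vartheta,p_\vartheta)$. The result is
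single-valued along $\Gamma$ and conserved by the variational equation. If it is a
constant, subtract that constant first; the lowest part then has positive degree.
So the monodromy group along $\Gamma$ has a nonconstant rational invariant on~$\C^2$.
We will show that the Zariski closure of this group contains ${\rm SL}_2(\C)$, which
has no such invariant.

In the variable $R=e^{-u}$ we have $\dot R^2=f(R)=2bR-c^2R^2-\mu^2$, and
\begin{equation}\label{nve}
f\,\psi_{RR}+\tfrac12f_R\,\psi_R+\frac bR\,\psi=0\ .
\end{equation}
This equation is Fuchsian. The nonzero roots $R_j$ of $f$ are simple and have
exponents $0$ and~$\frac12$. At the other singular points $\psi\sim R^\rho$, with
\[
\begin{array}{lll}
R=0:\quad&\rho=0,1\quad(\mu\ne0)\ ,\quad&\rho=\frac14(1\pm\ic\sqrt7)\quad(\mu=0)\ ,\\[4pt]
R=\infty:&\rho=0,0\quad(c\ne0)\ ,&\rho=\frac14(1\pm\ic\sqrt7)\quad(c=0)\ .
\end{array}
\]
Both cases with integer exponents involve a logarithm. At $R=\infty$ the exponents
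coincide, and at $R=0$ a holomorphic solution with $\psi(0)\ne0$ would leave a pole
in~\eqref{nve}. Since $(c,\mu)\ne(0,0)$, the monodromy group of \eqref{nve} contains
a nontrivial unipotent element.

If this group preserved a line, there would be a solution with rational logarithmic
derivative,
\[
\psi=R^{\rho_0}\prod_j(R-R_j)^{\rho_j}\times\text{polynomial}\ ,\qquad
\rho_j\in\{0,\tfrac12\}\ .
\]
Its exponent at infinity would satisfy $\rho_\infty-\rho_0\ge0$. But the solution
must be free of logarithms, so $\rho_\infty-\rho_0$ equals $-1$ if $c\mu\ne0$ and is
not real otherwise. The group is therefore irreducible. Its Zariski closure contains
two unipotent subgroups with different fixed lines, and these generate
${\rm SL}_2(\C)$.

Finally, away from the turning points $\Gamma$ covers the punctured $R$-plane with an
abelian deck group, generated by $u\to u+2\pi\ic$ and $p_u\to-p_u$. The monodromy group
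along $\Gamma$ thus contains the commutator subgroup of the group just considered. Its
Zariski closure still contains ${\rm SL}_2(\C)$. \hfill$\square$

\medskip
For $\omega=\mu=0$ this also rules out conformal generators of higher order in the
momenta. Let $D$ and $K$ be polynomial in the momenta, with $\{D,\cH\}=\cH$ and
$\{K,\cH\}=2D$, and put $D_0=xp_x+yp_y$. Then $D-D_0$ and $\cH K-D^2$ are integrals,
hence polynomials in~$\cH$. So $\cH$ divides $(D_0+a_1)^2+a_2$ for some constants
$a_1,a_2$. This is impossible, because the quadratic parts have rank two and one,
respectively.

\section{Trajectories of the half-plane particle}

We keep $\omega=0$ and assume $c\nu\ne0$, so that the motion is confined. After
shifting $u$ by $\ln(c/\mu)$, the trajectories on the level \eqref{level} are the
geodesics of
\begin{equation}\label{universal}
\diff s^2=e^u\,(\cos\vartheta-\kappa\cosh u)\,(\diff u^2+\diff\vartheta^2)\ ,\qquad
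\kappa=\frac{c\mu}{|2E-cs|}\ .
\end{equation}
The energy and all seven couplings therefore affect the shape of the trajectories only
through one number. As $E$ grows from $E_+$ to infinity, $\kappa$ decreases from $1$
to~$0$, and $\kappa E\to\frac12c\mu$.

The radial orbit is now periodic. In the original variable $R$ it reads
$R=bc^{-2}(1+\varepsilon\cos\phi)$, where $\varepsilon=\sqrt{1-\kappa^2}$ and $\phi$ is
$c$ times the time of \eqref{level}. Its variational equation is of Ince's type,
\begin{equation}\label{ince}
(1+\varepsilon\cos\phi)\,\psi_{\phi\phi}+\psi=0\ .
\end{equation}

\head{Theorem 5}{\it For all large integers $k$ there are energies $E_k$ with
\[
\ln E_k=\frac{2\pi k}{\sqrt7}+O(1)\ ,
\]
such that the radial orbit is hyperbolic on an interval on one side of $E_k$ and
elliptic on an interval on the other side. For almost every energy at which it is
elliptic, it is stable within its level and surrounded by invariant tori of positive
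total measure.}

\head{Proof} Let $\psi_1$ and $\psi_2$ be the even and odd solutions of \eqref{ince}
with $\psi_1(0)=\partial_\phi\psi_2(0)=1$. The trace $\Delta$ of the monodromy over one
period satisfies~\cite{MW}
\begin{equation}\label{trace}
\Delta+2=4\,\psi_1(\pi)\,\partial_\phi\psi_2(\pi)\ .
\end{equation}

The two factors never vanish together, by Ince's coexistence argument~\cite{MW}.
If they did, both solutions would be antiperiodic. The Fourier coefficients $\beta_n$
and $\tilde\beta_n$ of their second derivatives, with $n\in\mathbb Z+\frac12$, would
then both solve
\[
(1-n^{-2})\,\beta_n+\tfrac\varepsilon2\,(\beta_{n-1}+\beta_{n+1})=0\ .
\]
The combination $\beta_n\tilde\beta_{n+1}-\beta_{n+1}\tilde\beta_n$ is independent
of~$n$ and tends to zero, so it vanishes. By parity, its value at $n=-\frac12$ is
$2\beta_{1/2}\tilde\beta_{1/2}$. One of the sequences thus vanishes at $n=\pm\frac12$
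and hence identically, a contradiction.

Next, we count the zeros of $\psi_1$ in $(0,\pi)$ for small~$\kappa$. Put
$\sigma=\pi-\phi$. For $\sigma\le\kappa$, the bound
$1-\varepsilon\cos\sigma\ge\frac12\kappa^2$ and Sturm comparison allow at most one zero.
For $\kappa\le\sigma\le\pi$, the substitution $\sigma=e^\ell$,
$\psi=\sigma^{1/2}\tilde\psi$ gives
\[
\tilde\psi_{\ell\ell}+\Bigl(\frac{\sigma^2}{1-\varepsilon\cos\sigma}-\frac14\Bigr)
\tilde\psi=0\ ,\qquad
\frac{\sigma^2}{1-\varepsilon\cos\sigma}-\frac14
=\frac74+O\Bigl(\frac{\kappa^2}{\sigma^2}+\sigma^2\Bigr)\ .
\]
The error has a bounded integral over~$\ell$, uniformly in~$\kappa$. The Pr\"ufer angle
therefore advances by $\frac{\sqrt7}2\ln\frac1\kappa+O(1)$, and the number of zeros is
$\frac{\sqrt7}{2\pi}\ln\frac1\kappa+O(1)$.

This number changes only at zeros of $\psi_1(\pi)$, and by at most one. Such zeros are
isolated, because $\psi_1(\pi)$ is analytic in $\kappa$ and tends to $-1$ as
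$\kappa\to1$. For every large $k$ there is thus a value $\kappa_k$ across which the
number passes between $k$ and $k+1$, and
$\ln\frac1{\kappa_k}=2\pi k/\sqrt7+O(1)$. There $\psi_1(\pi)$ changes sign, while the
second factor in \eqref{trace} is nonzero. Hence $\Delta<-2$ on one side and
$|\Delta|<2$ on the other, which proves the first claim.

Since $\Delta$ is analytic and nonconstant in~$E$, the rotation number is Diophantine
for almost every energy with $|\Delta|<2$. Herman's theorem, as proved in~\cite{FK},
states that a Diophantine elliptic fixed point of a smooth area-preserving map is stable
and accumulated by invariant curves of positive total measure. It needs no twist
condition. Applying it to the return map proves the second claim. \hfill$\square$

\medskip
At these stable energies, an open set of trajectories stays in a thin tube around the
radial orbit and does not fill the region $V\le E$. Non-filling trajectories were seen
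numerically in~\cite{LT}. They occur at arbitrarily high energy, although no level
carries a second polynomial or meromorphic constant of motion.

\end{document}
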